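\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{The Representations of Co-triangular Semisimple Hopf Algebras
by Counting Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
By [EG1, Theorem 2.1], every semisimple triangular Hopf algebra over $\C$
is isomorphic as a Hopf algebra to some $A=\C[G]^J$, where $G$ is a finite
group and $J$ is a minimal twist for a subgroup $H$. In [EG2, Theorem 3.2]
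Etingof and Gelaki found the irreducible representations of the
co-triangular Hopf algebra $A^*$. Each is labelled by a double coset $HgH$
and an irreducible projective representation $X$ of $K_g=H\cap gHg^{-1}$
with a prescribed cocycle, and has dimension $[H:K_g]\dim X$.

Their proof has three stages. First, five propositions of Movshev [Mo]
show that two algebras attached to $J$ are simple and carry the regular
representation of $H$. Next, a decomposition of regular representations
identifies the summand of $A^*$ belonging to $HgH$ with the commutant of a
projective representation $W$ of $K_g$. Finally, the character of $W$ is
computed and paired with the irreducible characters. The extension to two
twists in [AEGN, Theorem 3.18] relies on the same argument. Ostrik
[O, Proposition 3.1] gives a parallel classification of bimodules, whose
application to $A^*$ passes through module categories and their duals.
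For the first stage, Gelaki has recently found a direct proof of
simplicity, valid for affine algebraic groups [G2, Lemma 2.4].

In this paper we give a short proof of the whole theorem that assumes only
the theory of finite-dimensional semisimple algebras, Maschke's theorem and
the nilpotency of the radical. Simplicity is read off from one formula for
the product, and the commutant from the fibers of the map
$H\times H\to HgH$. The rest is a single identity. If $X$ has dimension
$d_X$ and multiplicity $m_X$ in $W$, then the dimensions of the twisted
group algebra, of $W$ and of its commutant force
$$\sum_X\bigl(m_X-[H:K_g]\,d_X\bigr)^2=0.$$
This gives both the bijection and the dimension formula. We use no
character theory, no decomposition of regular representations, and no
result of [Mo] or [EG2].

The realization of the summand as a commutant is the idea of Etingof and
Gelaki [EG2, Propositions 4.1, 4.2], and we keep their map and notation.
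Theorem \ref{simple} is due to Movshev. Our proof of it has the same two
inputs as [G2], the invertibility of $J$ and the nondegeneracy of the
R-matrix, but finite dimensionality lets us dispense with the inverse of
the Galois map. Triviality of the center was also proved in
[G1, Theorem 3.5]. The identity above is the familiar equality case of the
Cauchy--Schwarz inequality; we have not seen it applied to this problem.

\section{Preliminaries}
\subsection{Linearizations of Projective Representations}
Let $K$ be a finite group and $K\to PGL(W)$ a projective representation,
with $0<\dim W<\infty$. A {\em linearization} of $W$ consists of a central
extension $1\to\zeta\to\hat K\to K\to1$ and a linear action of $\hat K$ on
$W$ lifting the given projective action. The group $\zeta$, which need not
be finite, then acts on $W$ by a character $\chi$. We write
$\Irr_\chi(\hat K)$ for the set of isomorphism classes of irreducible
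representations of $\hat K$ on which $\zeta$ acts by $\chi$.

These are the simple modules over the twisted group algebra
$\C[\hat K]\ot_{\C[\zeta]}\C_\chi$. This algebra has dimension $|K|$, and
it is semisimple by Maschke's averaging over $K$ (see [CR, Section 11E]).
Hence $W$ is a direct sum of members of $\Irr_\chi(\hat K)$, and
\begin{equation}\label{wedd}
\sum_{X\in\Irr_\chi(\hat K)}(\dim X)^2=|K|.
\end{equation}

\subsection{The Two Algebras of a Minimal Twist}
Let $H$ be a finite group. A {\em twist} for $H$ is an invertible element
$J\in\C[H]\ot\C[H]$ such that
$$(\Delta\ot I)(J)J_{12}=(I\ot\Delta)(J)J_{23},\qquad
(\varepsilon\ot I)(J)=(I\ot\varepsilon)(J)=1,$$
where $\Delta,\varepsilon$ are the usual coproduct and counit. Put
$R=J_{21}^{-1}J$. The twist is {\em minimal} if the right components of
$R$ span $\C[H]$. Equivalently, the map
$$\C[H]^*\to\C[H],\qquad f\mapsto(f\ot I)(R)$$
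is bijective. We fix a minimal twist $J$.

The twist equations say that each of the formulas
$$\Delta_1(x)=(x\ot x)J,\qquad\Delta_2(x)=J^{-1}(x\ot x)\qquad(x\in H)$$
makes $\C[H]$ a coalgebra with counit $\varepsilon$. Call these coalgebras
$A_1$ and $A_2$, and view $A_1^*$ and $A_2^*$ as algebras of functions on
$H$. Since $\Delta_1(hx)=(h\ot h)\Delta_1(x)$ and
$\Delta_2(xh)=\Delta_2(x)(h\ot h)$, the translations
$$(\rho_1(h)f)(x)=f(h^{-1}x),\qquad(\rho_2(h)f)(x)=f(xh)$$
are actions of $H$ by algebra automorphisms on $A_1^*$ and $A_2^*$,
respectively.

\begin{theorem}\label{simple}
Both $A_1^*$ and $A_2^*$ are full matrix algebras.
\end{theorem}

\begin{proof}
It suffices to show that the radical is zero and the center is
one-dimensional. For $f\in A_1^*$ and $x\in H$ put $f^x=\rho_1(x^{-1})f$.
By the definition of the product,
\begin{equation}\label{key}
(f^x\cdot\varphi^y)(1)=\langle f\ot\varphi,\,(x\ot y)J\rangle
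\qquad(f,\varphi\in A_1^*,\ x,y\in H).
\end{equation}

If the radical is nonzero, let $N$ be its last nonzero power. Then $N$ is
stable under automorphisms and $N^2=0$. So for $f\in N$, formula
\eqref{key} shows that $f\ot f$ vanishes on all the elements $(x\ot y)J$.
These span $\C[H]\ot\C[H]$, because $J$ is invertible. Thus $f=0$, a
contradiction.

If $f$ is central, then so is $f^x$. Applying \eqref{key} to both sides of
$f^x\cdot\varphi^y=\varphi^y\cdot f^x$, we see that for every $\varphi$
the functional $f\ot\varphi$ vanishes on all the elements
$(x\ot y)(J-J_{21})$. Their span contains
$J_{21}^{-1}(J-J_{21})=R-1\ot1$, so $(f\ot I)(R)=f(1)1$. The injective map
$f\mapsto(f\ot I)(R)$ therefore sends the center into the line $\C1$.

For $A_2^*$, put $f^x=\rho_2(x)f$. Then \eqref{key} holds with
$J^{-1}(x\ot y)$ in place of $(x\ot y)J$, and the same two arguments
apply, now with $(J_{21}^{-1}-J^{-1})J=R-1\ot1$.
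\end{proof}

We may thus write $A_i^*=\End(V_i)$, where $\dim V_i=|H|^{1/2}$. The
automorphism group of $\End(V_i)$ is $PGL(V_i)$, so $\rho_i$ makes $V_i$ a
projective representation of $H$.

\section{The Main Result}
Let $G$ be a finite group containing $H$, and let $A=\C[G]^J$. This is the
algebra $\C[G]$ with the coproduct $x\mapsto J^{-1}(x\ot x)J$, $x\in G$.
For each double coset $Z$ of $H$ in $G$, the span $A_Z$ of $Z$ is a
subcoalgebra of $A$, since $J^{\pm1}\in\C[H]\ot\C[H]$. Consequently
$A^*=\bigoplus_ZA_Z^*$ as algebras, and we can treat one $Z$ at a time.

Fix $g\in Z$ and put $K_g=H\cap gHg^{-1}$. For $a\in K_g$ set
$\theta_1(a)=g^{-1}ag$ and $\theta_2(a)=a$. Let $W_i$ be the space $V_i$,
with $K_g$ acting projectively through $\theta_i:K_g\to H$, and let
$W=W_1\ot W_2$. The following is [EG2, Theorem 3.2]; we prove it in
Section 4.

\begin{Theorem}\label{main}
Choose any linearization $\hat K_g$ of $W$, and let $\chi$ be the
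character by which the kernel of $\hat K_g\to K_g$ acts on $W$. Then
$$X\mapsto Y=\Hom_{\hat K_g}(X,W)$$
is a bijection from $\Irr_\chi(\hat K_g)$ onto the set of isomorphism
classes of irreducible representations of $A_Z^*$, and
$$\dim Y=\frac{|H|}{|K_g|}\dim X.$$
\end{Theorem}

We recover from it the two corollaries drawn in [EG2]. The first is
Kaplansky's sixth conjecture for $A^*$.

\begin{Corollary}
If $Y$ is an irreducible representation of $A^*$, then $\dim Y$ divides
$|H|$, and hence divides $\dim A$.
\end{Corollary}

\begin{proof}
The degree of an irreducible projective representation of a finite group
divides the order of the group [CR, Proposition 11.44]. So $\dim X$
divides $|K_g|$.
\end{proof}

For the second, let $[V]$ be the class in $H^2(-,\C^*)$ of a projective
representation $V$. It is additive under tensor products, and vanishes
exactly when $V$ lifts to a linear representation.

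\begin{Corollary}\label{linear}
If $\theta_1^*[V_1]=\theta_2^*[V_1]$, then the irreducible representations
of $A_Z^*$ correspond bijectively to the ordinary irreducible
representations $X$ of $K_g$, and have dimensions $[H:K_g]\dim X$.
\end{Corollary}

\begin{proof}
First take $g=1$. Evaluation at $1$ is a one-dimensional representation of
$A_H^*$, so the corresponding $X$ is one-dimensional. Then $W\ot X^*$ is a
linear representation of $H$ lifting $W$, whence $[V_2]=-[V_1]$. For
general $g$ it follows that $[W]=\theta_1^*[V_1]-\theta_2^*[V_1]$. If this
class vanishes, we may take $\hat K_g=K_g$.
\end{proof}

\begin{Example}
Here is a standard illustration. Let $G=S_4$, and let $J$ be a minimal
twist for $H=\langle(12),(34)\rangle$. The normalizer of $H$ consists of
two cosets. Corollary \ref{linear} applies to both, since $H^2(H,\C^*)$
has order $2$, and each gives four one-dimensional representations. The
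other $16$ elements form a double coset with $K_g=1$. Thus
$A^*\cong\C^8\oplus M_4(\C)$.
\end{Example}

\section{Proof of Theorem \ref{main}}
Write $K=K_g$ and $\hat K=\hat K_g$.

\begin{Proposition}\label{comm}
The algebra $A_Z^*$ is isomorphic to $\End_{\hat K}(W)$ and has dimension
$|H|^2/|K|$.
\end{Proposition}

\begin{proof}
Consider the surjection $\mu:H\times H\to Z$, $\mu(x,y)=ygx$. Since
$$J^{-1}(ygx\ot ygx)J=\Delta_2(y)\,(g\ot g)\,\Delta_1(x),$$
it extends to a coalgebra map $A_1\ot A_2\to A_Z$. So pullback along $\mu$
identifies $A_Z^*$ with the subalgebra of $A_1^*\ot A_2^*=\End(W)$
consisting of the functions that are constant on the fibers of $\mu$.

Solving $y'gx'=ygx$ in terms of $a=y^{-1}y'$, we find that the fiber
through $(x,y)$ consists of the $|K|$ points
$$\bigl(\theta_1(a)^{-1}x,\ y\,\theta_2(a)\bigr),\qquad a\in K.$$
Hence $|Z|=|H|^2/|K|$, and a function is constant on the fibers exactly
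when it is fixed by $\rho_1(\theta_1(a))\ot\rho_2(\theta_2(a))$ for all
$a\in K$. By the definition of $W$, this automorphism of $\End(W)$ is
conjugation by any lift of $a$ to $\hat K$.
\end{proof}

Now let $X$ run over all of $\Irr_\chi(\hat K)$, and put
$Y_X=\Hom_{\hat K}(X,W)$. By Schur's lemma and Proposition \ref{comm},
$$W\cong\bigoplus_XY_X\ot X,\qquad A_Z^*\cong\bigoplus_X\End(Y_X).$$
So the nonzero $Y_X$ form a complete list, without repetitions, of the
irreducible representations of $A_Z^*$. Let $m_X=\dim Y_X$ and
$d_X=\dim X$. Taking dimensions in these two decompositions, and recalling
\eqref{wedd}, we get
$$\sum_Xm_Xd_X=|H|,\qquad\sum_Xm_X^2=\frac{|H|^2}{|K|},\qquad
\sum_Xd_X^2=|K|.$$
Therefore
$$\sum_X\Bigl(m_X-\frac{|H|}{|K|}\,d_X\Bigr)^2
=\frac{|H|^2}{|K|}-2\,\frac{|H|^2}{|K|}+\frac{|H|^2}{|K|}=0.$$
Thus $m_X=\frac{|H|}{|K|}\,d_X$ for every $X$. In particular no $Y_X$ is
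zero, and the theorem is proved.\qed

\begin{Remark}
The same proof gives [AEGN, Theorem 3.18], where the coproduct is
$L^{-1}(x\ot x)J$, with $J$ and $L$ minimal twists for subgroups $H_1$ and
$H_2$. Build $A_1$ from $J$ and $A_2$ from $L$, take $Z=H_2gH_1$ and
$K=H_2\cap gH_1g^{-1}$, and replace the number $|H|$ in this section by
$(|H_1||H_2|)^{1/2}$.
\end{Remark}

\end{document}
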